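\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BC}{\mathbf C}
\newcommand{\BE}{\mathbf E}
\newcommand{\BP}{\mathbf P}
\newcommand{\BT}{\mathbf T}
\newcommand{\BU}{\mathbf U}
\newcommand{\BY}{\mathbf Y}
\newcommand{\BZ}{\mathbf Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\HS}{\mathfrak S_2}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Spectral estimates without self-adjointness]
{Lieb--Thirring estimates for Schr\"odinger type operators:\\
the case of non-symmetric semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a self-adjoint operator $\BA$, decay of the heat kernel is known to
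control the negative spectrum of $\BA-V$. We prove estimates of this kind
with no symmetry assumption. If $e^{-t\BA}$ is a contraction semigroup in
$L^2$, and both it and its adjoint map $L^2$ to $L^\infty$ with norm at most
$Kt^{-D/4}$, then the eigenvalues of $\BA-V$ satisfy
\[\sum_j(\re z_j)_-^\gamma\le C\int|V|^{\gamma+D/2},\qquad\gamma\ge1.\]
The proof gives more: a bound for the growth of volumes under the perturbed
evolution, in which $\BA$ and $V$ may depend on time. For Markovian
evolutions this bound is equivalent to the heat kernel estimate. The range
$\gamma\ge1$ cannot be enlarged; in particular, the
Rozenblum--Lieb--Cwikel estimate fails without symmetry. The applications
are to directed graphs, Kolmogorov's operator and diffusion in a shear flow.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
In 1961 Birman \cite{Bir} and Schwinger \cite{Sch} reduced the counting of
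negative eigenvalues to the study of an auxiliary compact operator. Their
argument rests on the variational principle, and hence on self-adjointness.

Rozenblum and Solomyak \cite{RS97,RS10} used this reduction for an arbitrary
self-adjoint generator $\BA$ of a positivity preserving semigroup. Suppose
that its heat kernel is $O(t^{-\delta/2})$ for small $t$ and $O(t^{-D/2})$
for large $t$, with $\delta\le D$. Then $\BA-V$ has at most $C\int V^q$
negative eigenvalues whenever $\delta/2\le q\le D/2$ and $q>1$. This is the
Rozenblum--Lieb--Cwikel (RLC) estimate, and the Lieb--Thirring inequalities
\cite{LT} for the moments of the eigenvalues follow from it. In this setting
the heat kernel bound, the Sobolev inequality and the RLC estimate are
equivalent \cite{VSC,LS,FLS}. It was later found that the heat kernel bound
suffices without positivity \cite{Rum,Fr}.

The local dimension $\delta$ and the dimension at infinity $D$ also make sense
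for non-symmetric semigroups, and there they need not be those of the real
part of the generator. Kolmogorov's operator $-\Delta_v+v\cdot\nabla_x$ on
$\R^{2d}$ has $\delta=D=4d$, although its real part satisfies no Sobolev
inequality. The operator $-\Delta+y\partial_x$ on $\R^2$ has $\delta=2$ and
$D=4$. So a drift alone can produce the case $\delta<D$ studied in \cite{RS10}.
The question is whether the heat kernel still governs the spectrum.

Frank, Laptev, Lieb and Seiringer \cite{FLLS} proved Lieb--Thirring
inequalities with $\gamma\ge1$ for complex potentials; see also \cite{BO}.
Ruelle \cite{Rue} and Lieb \cite{Lieb} estimated sums of Lyapunov exponents.
These arguments replace the operator by its real part. They therefore give
nothing for the first operator above and ignore the drift in the second.
Another method uses Schatten norms of resolvent differences \cite{DHK,Han}.
There the exponent in the eigenvalue sum is tied to the Schatten index, which
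grows with the dimension. We know of no earlier Lieb--Thirring inequality
governed by the heat kernel of a non-symmetric generator.

We show that the heat kernel does control the moments of order $\gamma\ge1$ of
the real parts of the eigenvalues in the left half-plane, with the same powers
of $V$ as in the self-adjoint theory. No positivity, sectoriality or
coercivity is needed, and the generator and the potential may depend on time.
The main results are Theorems \ref{main} and \ref{eig}. Two further results
show that they are the right ones. By Theorem \ref{equiv}, for Markovian
evolutions our estimate is equivalent to the heat kernel bound. By Theorem
\ref{fail}, no such estimate holds for $\gamma<1$, even for a random walk and
a non-negative potential.

The variational principle is replaced by an inequality for a
Birman--Schwinger operator acting in space-time (Theorem \ref{BS}). Its proof
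uses a classical device from the theory of Volterra operators \cite{GK}: a
determinant which has no zeros and is bounded above is also bounded below. To
estimate the Birman--Schwinger operator we use Howland's evolution semigroup
\cite{How} and Cwikel's splitting into a small part and a Hilbert--Schmidt
part \cite{Cw,HKRV}. We have not tried to optimize the constants.

\section{Evolutions on general measure spaces}\label{set}
\subsection{Dimensions of a propagator}
Let $(X,\sigma)$ be a sigma-finite measure space such that the complex space
$L^2=L^2(X,\sigma)$ is separable. We write $\|\cdot\|_{p\to q}$ for the norm
of an operator from $L^p$ to $L^q$. A \emph{propagator} is a family of
contractions $\BP(t,r)$, $r\le t$, in $L^2$ such that
\[\BP(t,t)=I,\qquad \BP(t,t')\BP(t',r)=\BP(t,r),\]
and both $\BP(t,r)$ and $\BP(t,r)^*$ are strongly continuous in $(t,r)$. The
basic example is $\BP(t,r)=e^{-(t-r)\BA}$, where $\BA$ is maximal accretive.
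Throughout, $M:(0,\infty)\to[0,\infty)$ denotes a non-increasing function
such that
\begin{equation}\label{M}
\|\BP(t,r)\|_{2\to\infty}^2\le M(t-r),\qquad
\|\BP(t,r)^*\|_{2\to\infty}^2\le M(t-r).
\end{equation}
As in \cite{RS10}, we call $\delta$ and $D$ the local dimension and the
dimension at infinity if
\begin{equation}\label{dim}
M(t)=O(t^{-\delta/2}),\ t\to0;\qquad M(t)=O(t^{-D/2}),\ t\to\infty.
\end{equation}

We call a propagator \emph{Markovian} if it preserves positivity and is
contractive in the norms of $L^1$ and $L^\infty$. Its kernel is then
non-negative and has integral at most $1$ in each variable. Hence \eqref{M}
holds as soon as the kernel is bounded by $M(t-r)$.

Potentials will be bounded complex measurable functions. None of our constants
depends on the bound. For a potential $V(t,x)$ the perturbed propagator is
defined by $\BU_V(t,r)u_0=u(t)$, where
\begin{equation}\label{duh}
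u(t)=\BP(t,r)u_0+\int_r^t\BP(t,t')V(t')u(t')\,dt'.
\end{equation}
For a semigroup and $V=V(x)$ this gives $\BU_V(t,0)=e^{-t(\BA-V)}$.

The singular numbers of a bounded operator $B$ are
\[s_j(B)=\sup_{\dim E=j}\ \min_{u\in E,\,\|u\|=1}\|Bu\|,
\qquad\text{and we put}\quad\Pi_N(B)=\prod_{j=1}^Ns_j(B).\]
We use their standard properties \cite[Chapter II]{GK}. In particular,
$s_j(B)=s_j(B^*)$, $s_j(B+B')\le s_j(B)+\|B'\|$, and $\lim s_j(B)$ is the
essential norm of $B$. The number $\Pi_N(B)$ is the norm of the $N$-th
exterior power of $B$, that is, the largest factor by which $B$ can expand an
$N$-dimensional volume. So $\Pi_N(BB')\le\Pi_N(B)\Pi_N(B')$. Note also that
\begin{equation}\label{sup}
\sum_j\log^+\bigl(c\,s_j(B)\bigr)=\sup_{N\ge0}\log\bigl(c^N\Pi_N(B)\bigr),
\qquad c>0.
\end{equation}

\subsection{General eigenvalue estimates}
For $\gamma\ge1$ put $\Phi_\gamma(0)=0$ and
\begin{equation}\label{Phi}
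\Phi_\gamma(v)=v\int_{1/(48v)}^\infty M(\tau)\,\frac{d\tau}{\tau^\gamma},
\qquad v>0.
\end{equation}
If $M(\tau)\le K\tau^{-q}$ with $q>0$, then
\begin{equation}\label{power}
\Phi_\gamma(v)\le\frac{48^{\gamma+q-1}K}{\gamma+q-1}\,v^{\gamma+q}.
\end{equation}

\begin{thm}\label{main}
Let a propagator satisfy \eqref{M}. Then for every potential $V(t,x)$ and all
$r<t$,
\begin{equation}\label{mainest}
\sum_j\log^+\frac{s_j(\BU_V(t,r))}2\le
42\int_r^t\!\!\int_X\Phi_1(|V|)\,d\sigma\,dt'.
\end{equation}
\end{thm}
The proof is given in Section \ref{upper}. By \eqref{sup}, the sum of the first
$N$ Lyapunov exponents is bounded independently of $N$:
\begin{equation}\label{lyap}
\limsup_{T\to\infty}\frac{\log\Pi_N(\BU_V(T,0))}T\le
42\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_X\Phi_1(|V|)\,d\sigma\,dt.
\end{equation}

Now let $\BP$ be a semigroup with generator $-\BA$, and let $V=V(x)$. Denote by
$z_j$ the eigenvalues of $\BA-V$ in the half-plane $\re z<0$, repeated
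according to algebraic multiplicity, and put
\[S_\gamma(\BA-V)=\sum_j|\re z_j|^\gamma.\]

\begin{thm}\label{eig}
Let $\BA$ be maximal accretive, let its semigroup satisfy \eqref{M}, and let
$\gamma\ge1$. Suppose that $\Phi_\gamma(|V|)\in L^1(X)$. Then the spectrum of
$\BA-V$ in the half-plane $\re z<0$ consists of isolated eigenvalues of finite
algebraic multiplicity, and
\begin{equation}\label{eigest}
S_\gamma(\BA-V)\le42\cdot2^{1-\gamma}\,\Gamma(\gamma+1)
\int_X\Phi_\gamma(|V|)\,d\sigma.
\end{equation}
If the semigroup preserves positivity, $|V|$ may be replaced by $(\re V)_+$
in both the assumption and the estimate.
\end{thm}
\begin{proof}
Let $\gamma=1$. By \eqref{mainest}, the essential norm of $e^{-T(\BA-V)}$ is at
most $2$ for every $T$. So the essential growth bound of this semigroup is
non-positive. It follows \cite[Corollary IV.2.11]{EN} that, for each
$\lambda>0$, the part of the spectrum of $\BA-V$ in $\re z\le-\lambda$ is
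finite and has a spectral projection of finite rank. Let $N$ be this rank. The
determinant of $e^{-T(\BA-V)}$ on the range of the projection has modulus
$\exp(T\sum_{\re z_j\le-\lambda}|\re z_j|)$, which is at most
$\Pi_N(e^{-T(\BA-V)})$. We apply \eqref{lyap} and let $\lambda\to0$.

For $\gamma>1$ we integrate over a shift, as in \cite{AL}. The operator
$\BA+\lambda$ satisfies \eqref{M} with the function $e^{-2\lambda\tau}M(\tau)$.
Hence
\[\sum_j(|\re z_j|-\lambda)_+\le42\int_X|V|\int_{1/(48|V|)}^\infty
e^{-2\lambda\tau}M(\tau)\,\frac{d\tau}\tau\,d\sigma.\]
The right-hand side is finite for each $\lambda>0$, which gives discreteness.
Integration against $\gamma(\gamma-1)\lambda^{\gamma-2}d\lambda$ gives
\eqref{eigest}.

Finally, put $V_0=V-(\re V)_+$, so that $\re V_0\le0$. If $e^{-t\BA}$
preserves positivity, the Trotter formula gives
$|e^{-t(\BA-V_0)}u|\le e^{-t\BA}|u|$, and likewise for the adjoints. So
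$\BA-V_0$ is maximal accretive and satisfies \eqref{M}. We apply
\eqref{eigest} to this operator and the potential $(\re V)_+$.
\end{proof}

The effects found in \cite[Theorems 2.3 and 2.4]{RS10} for $\delta<D$ persist
without symmetry. Below $L^p_w$ is the weak $L^p$-space.

\begin{thm}\label{small}
In the setting of Theorem \ref{eig}, let \eqref{dim} hold with
$0\le\delta\le D$. Let $\gamma\ge1$ and $q>0$.

$1^\circ$ If $\delta/2\le q\le D/2$, then
$S_\gamma(\BA-V)\le C\|V\|_{L^{\gamma+q}}^{\gamma+q}$.

$2^\circ$ If $\delta/2<q\le D/2$ and $V\in L^{\gamma+q}$, then
$S_\gamma(\BA-\alpha V)=o(\alpha^{\gamma+q})$ as $\alpha\to\infty$.

$3^\circ$ If $\delta/2<q<D/2$, then
$S_\gamma(\BA-V)\le C\|V\|_{L_w^{\gamma+q}}^{\gamma+q}$.
\end{thm}
\begin{proof}
By \eqref{power}, $\Phi_\gamma(v)\le Cv^{\gamma+q}$ for each positive
$q\in[\delta/2,D/2]$. This gives $1^\circ$. In the other two cases choose
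$q_1\in(\delta/2,q)$. Then
\[\Phi_\gamma(v)\le C\min\{v^{\gamma+q_1},v^{\gamma+D/2}\}.\]
Statement $2^\circ$ follows by dominated convergence. Statement $3^\circ$
follows by integrating this bound against the distribution function of $|V|$.
\end{proof}

\section{The Birman--Schwinger operator: upper estimates}\label{upper}
\subsection{Two lemmas}
After a shift of time we may work on an interval $(0,T)$. The first lemma is
the energy inequality.

\begin{lem}\label{energy}
Let $f\in L^1((0,T);L^2)$ and
$u(t)=\BP(t,0)u_0+\int_0^t\BP(t,r)f(r)\,dr$. Then
\[\|u(T)\|^2\le\|u_0\|^2+2\re\int_0^T(f(t),u(t))\,dt.\]
\end{lem}
\begin{proof}
For $a<b$ we have $u(b)-d=\BP(b,a)u(a)$, where $d=\int_a^b\BP(b,r)f(r)\,dr$.
Thus $\|u(b)-d\|\le\|u(a)\|$, and so
\[\|u(b)\|^2\le\|u(a)\|^2+2\re\int_a^b(\BP(b,r)f(r),u(b))\,dr.\]
We sum over the intervals of a partition of $(0,T)$ and let its mesh tend to
zero. Since $u$ is continuous and $\BP$ is strongly continuous, dominated
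convergence applies.
\end{proof}

For a bounded operator $K$ with only finitely many singular numbers greater
than $1/4$, put
\[L(K)=\sum_j\log^+\bigl(4s_j(K)\bigr).\]
The point of the next lemma is that the small singular numbers play no role.

\begin{lem}\label{volt}
If such an operator $K$ has spectrum $\{0\}$, then for every $N$
\[\Pi_N\bigl((I-K)^{-1}\bigr)\le(4/3)^Ne^{3L(K)}.\]
\end{lem}
\begin{proof}
Write $L=L(K)$. By the polar decomposition, $K=K_0+K_1$, where
$\|K_0\|\le1/4$ and $K_1$ has finite rank, with
$s_j(K_1)=(s_j(K)-1/4)_+$. For $|\zeta|\le2$ we have
\[I-\zeta K=(I-\zeta K_0)(I-F(\zeta)),\qquad
F(\zeta)=\zeta(I-\zeta K_0)^{-1}K_1.\]
Since $\|\zeta(I-\zeta K_0)^{-1}\|\le4$,
\begin{equation}\label{F}
\prod_j\bigl(1+s_j(F(\zeta))\bigr)\le\prod_j\max\{1,4s_j(K)\}=e^L.
\end{equation}
So the analytic function $d(\zeta)=\det(I-F(\zeta))$ satisfies $|d|\le e^L$ in
this disk, and $d(0)=1$. It has no zeros, because $I-\zeta K$ is invertible.
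Thus $L-\log|d|$ is a non-negative harmonic function, equal to $L$ at the
origin. By Harnack's inequality its value at $\zeta=1$ is at most $3L$. Hence
$|d(1)|\ge e^{-2L}$.

Now $I-F(1)=B\oplus I$, where $B$ acts in a finite-dimensional space
containing the ranges of $F(1)$ and $F(1)^*$. A product of any collection of
singular numbers of $B^{-1}$ equals the product of the complementary singular
numbers of $B$, divided by $|\det B|$. As $s_j(B)\le1+s_j(F(1))$, we get from
\eqref{F}
\[\Pi_N\bigl((I-F(1))^{-1}\bigr)\le e^L/|d(1)|\le e^{3L}.\]
It remains to note that $\|(I-K_0)^{-1}\|\le4/3$.
\end{proof}

\subsection{A Birman--Schwinger inequality}
Let $\CH=L^2((0,T)\times X)$. Write $V=\omega W^2$, where $W=|V|^{1/2}$ and
$|\omega|=1$. Define $\BB_V:\CH\to\CH$ and $\BC:L^2\to\CH$ by
\[(\BB_VF)(t)=W(t)\int_0^t\BP(t,r)W(r)F(r)\,dr,\qquad
(\BC u_0)(t)=W(t)\BP(t,0)u_0.\]
Formally $\BB_V=W(\partial_t+\BA)^{-1}W$. The following theorem does not use
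\eqref{M}.

\begin{thm}\label{BS}
Suppose that only finitely many singular numbers of $\BB_V$ exceed $1/4$. Then
\[\sum_j\log^+\frac{s_j(\BU_V(T,0))}2\le\frac72\,L(\BB_V).\]
\end{thm}
\begin{proof}
Write $L=L(\BB_V)$. The operator $K=\BB_V\omega$ has the same singular numbers
as $\BB_V$. It satisfies $\|(KF)(t)\|\le\|V\|_\infty\int_0^t\|F(r)\|\,dr$, so
its spectrum is $\{0\}$. Put $\BZ=(I-K)^{-1}$.

Let $u(t)=\BU_V(t,0)u_0$. By \eqref{duh}, $Wu=\BC u_0+KWu$, that is,
$Wu=\BZ\BC u_0$. Lemma \ref{energy} with $f=Vu$ gives
\[\|u(T)\|^2\le\|u_0\|^2+2\|\BZ\BC u_0\|_\CH^2.\]
Therefore
\begin{equation}\label{UZC}
s_j(\BU_V(T,0))\le\bigl(1+2s_j(\BZ\BC)^2\bigr)^{1/2}
\le2\max\{1,s_j(\BZ\BC)\}.
\end{equation}

To estimate $\BC$, apply Lemma \ref{energy} to the propagator
$\BP(T-r,T-t)^*$, with $u_0=0$ and $f(r)=(WF)(T-r)$. This gives
\[\|\BC^*F\|^2\le2\re(F,\BB_V^*F)\le2\|F\|\,\|\BB_V^*F\|.\]
Hence $s_j(\BC)^2\le2s_j(\BB_V)$, and so $\Pi_N(\BC)\le2^{-N/2}e^{L/2}$.
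Together with Lemma \ref{volt} this yields
\[\Pi_N(\BZ\BC)\le\Bigl(\frac4{3\sqrt2}\Bigr)^Ne^{7L/2}\le e^{7L/2}.\]
The theorem now follows from \eqref{sup} and \eqref{UZC}.
\end{proof}

\subsection{The operator $\BB_V$}
\begin{lem}\label{cw}
Let \eqref{M} hold, and suppose that
\[J=\int_0^T\!\!\int_X\Phi_1(|V|)\,d\sigma\,dt<\infty.\]
Then the essential norm of $\BB_V$ is at most $1/16$, and $L(\BB_V)\le12J$.
\end{lem}
\begin{proof}
For $F\in\CH$ put $(\BT_\tau F)(t)=\BP(t,t-\tau)F(t-\tau)$ if $t>\tau$, and
$(\BT_\tau F)(t)=0$ otherwise. The operators $\BT_\tau$ form a contraction
semigroup in $\CH$ which vanishes for $\tau\ge T$, and
$\BB_V=W\bigl(\int_0^\infty\BT_\tau\,d\tau\bigr)W$. Consider the averages
\[\BE_\ell=\int_1^2\BT_{a\ell}\,da=\frac1\ell\int_\ell^{2\ell}\BT_\tau\,d\tau,
\qquad\ell>0.\]
They are contractions, and the semigroup property gives
\begin{equation}\label{repr}
\int_0^\infty\BE_\ell^2\,d\ell=\varkappa\int_0^\infty\BT_\tau\,d\tau,\qquad
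\varkappa=\int_1^2\!\!\int_1^2\frac{da\,db}{a+b}\ge\frac13.
\end{equation}
By \eqref{M} and the Cauchy inequality in $\tau$, both $\BE_\ell$ and
$\BE_\ell^*$ map $\CH$ to $L^\infty((0,T)\times X)$ with norm at most
$(M(\ell)/\ell)^{1/2}$. Thus for any orthonormal system $\{F_j\}$ we have
$\sum_j|\BE_\ell F_j|^2\le M(\ell)/\ell$ almost everywhere, and likewise for
$\BE_\ell^*$. Passing to adjoints, we obtain for any bounded $g\in\CH$ the
Hilbert--Schmidt bounds
\begin{equation}\label{HS}
\|\BE_\ell\,g\|_{\HS}^2,\ \|\BE_\ell^*g\|_{\HS}^2\le
\frac{M(\ell)}\ell\,\|g\|_\CH^2 .
\end{equation}

Define operators $\BY_1,\BY_2$ from $\CH$ to $L^2((0,\infty),d\ell;\CH)$ by
\[(\BY_1F)(\ell)=\BE_\ell^*WF,\qquad(\BY_2F)(\ell)=\BE_\ell WF.\]
By \eqref{repr}, $\BB_V=\varkappa^{-1}\BY_1^*\BY_2$. For each $\ell$ write
$W=W'_\ell+W''_\ell$, where $W'_\ell$ equals $W$ on the set
$\{48\ell|V|\le1\}$ and vanishes elsewhere. Accordingly,
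$\BY_i=\BY_i'+\BY_i''$. Integrating first in $\ell$, we find
\[\|\BY_i'F\|^2\le\int_0^\infty\|W'_\ell F\|^2\,d\ell\le\frac1{48}\|F\|^2,\]
and, by \eqref{HS},
\[\|\BY_i''\|_{\HS}^2\le\int_0^\infty\frac{M(\ell)}\ell\,
\|W''_\ell\|_\CH^2\,d\ell=J.\]
So $\BB_V$ differs by a compact operator from
$\varkappa^{-1}(\BY_1')^*\BY_2'$, whose norm is at most $1/16$.

Further, $\sqrt{12}\,s_j(\BY_i)\le\frac12+\sqrt{12}\,s_j(\BY_i'')$. Since
$\log(\frac12+y)\le y-\frac12\le y^2/2$ for $y\ge0$, we obtain
\[\log\bigl(4^N\Pi_N(\BB_V)\bigr)\le
\sum_{i=1}^2\sum_{j=1}^N\log\bigl(\sqrt{12}\,s_j(\BY_i)\bigr)\le
6\sum_{i=1}^2\|\BY_i''\|_{\HS}^2\le12J.\]
By \eqref{sup}, this is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $J=\infty$ there is nothing to prove. Otherwise we combine Theorem \ref{BS}
and Lemma \ref{cw}.
\end{proof}

\section{Markovian evolutions: the converse statement}\label{conv}
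In the symmetric case, Varopoulos's theorem identifies the heat kernel bound
with a Sobolev inequality \cite{VSC}. Kolmogorov's operator shows that this
fails without symmetry. The estimate of Theorem \ref{main} can take the place
of the Sobolev inequality.

\begin{thm}\label{equiv}
Let $\BP$ be a Markovian propagator and let $q>0$. The following statements are
equivalent, the constants being independent of $r$, $t$ and $V$.

$1^\circ$ $\|\BP(t,r)\|_{1\to\infty}\le C_1(t-r)^{-q}$.

$2^\circ$ $\sum_j\log^+\bigl(s_j(\BU_V(t,r))/2\bigr)\le
C_2\int_r^t\!\int_X|V|^{1+q}\,d\sigma\,dt'$ for all potentials $V$.

$3^\circ$ $\|\BU_V(t,r)\|\le C_3$ whenever $V\ge0$ and
$\int_r^t\!\int_XV^{1+q}\,d\sigma\,dt'\le1$.
\end{thm}
\begin{proof}
Theorem \ref{main} and \eqref{power} show that $1^\circ$ implies $2^\circ$,
and $2^\circ$ clearly implies $3^\circ$. Assume $3^\circ$. Let $u,v\ge0$
belong to $L^1\cap L^2$, and put
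\[\phi(t',\cdot)=\BP(t',r)u\cdot\BP(t,t')^*v,\qquad r<t'<t.\]
For $V\ge0$ all terms of the iteration series for \eqref{duh} preserve
positivity. Keeping only the term linear in $V$, we get
$\iint V\phi\le(\BU_V(t,r)u,v)$. By $3^\circ$ and duality,
\[\int_r^t\!\!\int_X\phi^{1+1/q}\,d\sigma\,dt'\le
\bigl(C_3\|u\|_2\|v\|_2\bigr)^{1+1/q}.\]
On the other hand, for each $t'$ we have
\[\int_X\phi\,d\sigma=(\BP(t,r)u,v),\qquad
\Bigl(\int_X\phi^{1/2}d\sigma\Bigr)^2\le\|u\|_1\|v\|_1.\]
By H\"older's inequality,
$(\int\phi)^{q+2}\le(\int\phi^{1/2})^2(\int\phi^{1+1/q})^q$. We take the
$q$-th root and integrate in $t'$. The result is a bilinear inequality of Nash
type:
\begin{equation}\label{nash}
(\BP(t,r)u,v)^{q+2}\le(t-r)^{-q}\,\|u\|_1\|v\|_1\,
\bigl(C_3\|u\|_2\|v\|_2\bigr)^{q+1}.
\end{equation}
With $v=\BP(t,r)u$ it gives
\begin{equation}\label{nash2}
\|\BP(t,r)u\|_2^{q+3}\le C_3^{q+1}(t-r)^{-q}\,\|u\|_1^2\,\|u\|_2^{q+1}.
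\end{equation}

We conclude by Coulhon's extrapolation argument \cite{Cou}. Let $\|u\|_1=1$ and
$y(\tau)=\tau^{q/2}\|\BP(r+\tau,r)u\|_2$. Apply \eqref{nash2} on the second
half of the interval $(r,r+\tau)$, to the function $\BP(r+\tau/2,r)u$. The
powers of $\tau$ cancel, and we obtain
\[y(\tau)^{q+3}\le C\,y(\tau/2)^{q+1},\qquad C=C(q,C_3).\]
As $y$ is bounded on bounded intervals, it follows that $y^2\le C$. Thus
$\|\BP(t,r)\|_{1\to2}\le C^{1/2}(t-r)^{-q/2}$. The same argument, starting from
\eqref{nash} with $u=\BP(t,r)^*v$, gives this bound for $\BP(t,r)^*$. Splitting
the interval at its midpoint, we arrive at $1^\circ$.
\end{proof}

\section{Combinatorial graphs}\label{graphs}
Let $X$ be a countable set with weights $\sigma(v)\ge1$, and let
\[(\BA f)(v)=\rho(v)f(v)-\sum_{v'}g(v,v')f(v'),\qquad g\ge0.\]
The pairs with $g(v,v')>0$ are the edges of a directed graph. We assume that
$\rho$ is bounded on each connected component and that
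\begin{equation}\label{bal}
\sum_{v'}g(v,v')\le\rho(v),\qquad
\sum_v\sigma(v)g(v,v')\le\sigma(v')\rho(v').
\end{equation}
Then the semigroup $e^{-t\BA}$ is Markovian, and its kernel $P(t;v,v')$ with
respect to $\sigma$ does not exceed $1$. So $\delta=0$, and if
$P=O(t^{-D/2})$ uniformly as $t\to\infty$, then Theorem \ref{small} applies to
all $q\in(0,D/2]$.

\subsection{A drift on the Heisenberg group}
Even on a Cayley graph, orientation of the edges can increase $D$. Let
$X=\Z^3$ with the counting measure, and
\[\BA f=3f(x,y,z)-f(x+1,y,z)-f(x,y+1,z+x)-f(x,y-1,z-x).\]
The real part of $\BA$ generates a symmetric walk on the discrete Heisenberg
group, for which $D=4$ \cite{VSC}. Comparison with the real part therefore
stops at $q=2$. For $\BA$ itself one has $D=5$, so that
\[S_\gamma(\BA-V)\le C\sum_X(\re V)_+^{\gamma+q},\qquad
\gamma\ge1,\quad0<q\le5/2.\]
The faster spreading of non-centered walks on nilpotent groups is known
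\cite{CR}. We check the bound $P=O(t^{-5/2})$ directly.

The number $n$ of jumps of the coordinate $x$ up to time $t$ has the Poisson
distribution with mean $t$. Each value of $n$ has probability $O(t^{-1/2})$,
and values outside $[t/2,2t]$ have exponentially small probability. Fix $n$ in
this range, with $t\ge1$. The times spent at $x,\dots,x+n$ are distributed as
$te_j/e$, where $e_0,\dots,e_n$ are independent standard exponential variables
and $e$ is their sum. The conditional characteristic function of the increment
of $(y,z)$ is therefore
\[\chi(\eta,\zeta)=\mathbb E\exp\Bigl(-\frac{2t}e\sum_je_jc_j\Bigr),\qquad
c_j=1-\cos(\eta+\zeta(x+j)).\]
The ratios $e_j/e$ are independent of $e$, and $e\le2n+2$ with probability at
least $1/2$. Since $t/(n+1)\ge1/3$, we get
\[0<\chi\le2\prod_j(1+c_j/3)^{-1}\le2\exp\Bigl(-\frac15\sum_jc_j\Bigr).\]
Let $|\zeta|\le\pi$, and let $\eta'\in[-\pi,\pi]$ be congruent to
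$\eta+\zeta(x+n/2)$ modulo $2\pi$. Then
\[\sum_jc_j=n+1-\frac{\sin((n+1)\zeta/2)}{\sin(\zeta/2)}\cos\eta'
\ge c\,n\min\{1,\eta'^2+n^2\zeta^2\},\]
as one sees by treating $|\zeta|\le\pi/(n+1)$ and $|\zeta|>\pi/(n+1)$
separately. Hence the integral of $\chi$ over the torus is $O(n^{-2})$.
Fourier inversion gives $P=O(t^{-1/2}\cdot t^{-2})$.

\subsection{The exponents $\gamma<1$}
For symmetric graphs with $D>2$, Theorem \ref{small}, $1^\circ$, with $q=D/2$
and $V\ge0$, is valid for all $\gamma\ge0$. The case $\gamma=0$ is the RLC
estimate. Non-self-adjoint operators are known to admit unexpectedly many
eigenvalues \cite{Pav}. We show that here this happens with a positivity
preserving semigroup and a non-negative potential.

\begin{thm}\label{fail}
Let $D>0$ and $0\le\gamma<1$. There are a directed graph satisfying
\eqref{bal}, with
\begin{equation}\label{hk}
P(t;v,v')\le C(1+t)^{-D/2},
\end{equation}
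an integer $k$, and potentials $V_n$, each of them the indicator function of
$k$ vertices of weight one, such that $S_\gamma(\BA-V_n)\to\infty$.
\end{thm}
\begin{proof}
Fix an integer $k>(1+D/2)/(1-\gamma)$. The graph is a disjoint union of
directed cycles, one for each $n\ge k$. The $n$-th cycle consists of $k$
consecutive \emph{light} vertices, with $\sigma=\rho=1$, followed by $n^2$
\emph{heavy} vertices, with $\sigma=n^{D/2}$ and $\rho=n$. On the edge leaving
a vertex $v$ we put $g=\rho(v)$, with one exception: on the edge from the last
heavy vertex to the first light one we put $g=n^{-D/2}$. The conditions
\eqref{bal} hold. Let $V_n$ be the indicator function of the light vertices of
this cycle, and put $\varepsilon=n^{-1-D/2}$.

\emph{The heat kernel.} The corresponding walk moves around the cycle, waiting
at $v$ for an exponential time with mean $1/\rho(v)$. It survives each passage
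along the exceptional edge with probability $\varepsilon$. The kernel
$P(t;v,v')$ is the transition probability divided by $\sigma(v')$. By
Minkowski's and Chebyshev's inequalities, a sum of exponential variables with
total mean at most $m$ exceeds $t$ with probability at most $C(m/t)^{D/2}$.
One lap takes mean time $k+n\le2n$. So the probability that the walk is alive
at time $t$ after exactly $j$ passages is at most
\[C\varepsilon^j\bigl((j+1)n/t\bigr)^{D/2}.\]
The sum over $j\ge1$ is $O(t^{-D/2})$, uniformly in $n$. If $j=0$ and $v'$ is
heavy, division by $\sigma(v')=n^{D/2}$ gives the same bound. If $j=0$ and $v'$
is light, the walk has stayed among the light vertices up to time $t$, and this
has probability at most $C(k/t)^{D/2}$. As $P\le1$, \eqref{hk} follows.

\emph{The eigenvalues.} On the $n$-th cycle,
\[\det(\BA-V_n+w)=w^k(n+w)^{n^2}-n^{n^2}\varepsilon.\]
So $-w$ is an eigenvalue whenever $w^k(1+w/n)^{n^2}=\varepsilon$. Put
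$\eta=\varepsilon^{1/k}$. By the choice of $k$, we have
$n^{1-\gamma}\eta\to\infty$. With principal branches of the logarithms, put
\[h(w)=nw-n^2\log(1+w/n)-k\log(w/\eta).\]
Every solution of
\begin{equation}\label{root}
nw-2\pi il=h(w),\qquad l\in\Z,
\end{equation}
gives an eigenvalue, and different $l$ give different solutions.

Let $l$ satisfy $\eta/8\le2\pi l/n\le\eta/4$. There are at least
$n\eta/(16\pi)-1$ such integers. The disk $|w-2\pi il/n|\le\eta/16$ lies in the
upper half-plane, and in it $\eta/16\le|w|\le5\eta/16$. Since
$|nw-n^2\log(1+w/n)|\le|w|^2$, we have in this disk
\[|h(w)|\le7k,\qquad\re h(w)\ge k\log(16/5)-|w|^2\ge1.\]
For large $n$ we have $n\eta/16>7k$. Then, by Rouch\'e's theorem, \eqref{root}
has a solution in the disk, and this solution satisfies
$\re w=\re h(w)/n\ge1/n$. Therefore
\[S_\gamma(\BA-V_n)\ge\Bigl(\frac{n\eta}{16\pi}-1\Bigr)n^{-\gamma}\to\infty.
\qedhere\]
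\end{proof}

Since $\int V_n^p\,d\sigma=k$ for every $p>0$, no choice of the power of $V$
can restore the estimate.

\section{Differential operators}\label{diff}
We return to the two operators of the Introduction. Their drifts are linear and
divergence-free, so they generate Markovian semigroups with Gaussian kernels.

\begin{thm}\label{appl}
Let $\gamma\ge1$, let $V$ be a bounded complex potential, and put
$V_+=(\re V)_+$.

$1^\circ$ For $\BA=-\Delta_v+v\cdot\nabla_x$ on $\R^{2d}$,
\[S_\gamma(\BA-V)\le C(\gamma,d)\int_{\R^{2d}}V_+^{\gamma+2d}\,dx\,dv.\]

$2^\circ$ For $\BA=-\Delta+\beta y\partial_x$ on $\R^2$, with real
$\beta\ne0$,
\[S_\gamma(\BA-V)\le C(\gamma)\int_{\R^2}
\min\bigl\{V_+^{\gamma+1},\,|\beta|^{-1}V_+^{\gamma+2}\bigr\}\,dx\,dy.\]
\end{thm}
\begin{proof}
In the first case the covariance matrix of each pair $(x_i,v_i)$ at time $t$
has determinant $2t\cdot\frac23t^3-t^4=t^4/3$. In the second case the
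determinant is $2t(2t+\frac23\beta^2t^3)-\beta^2t^4$. So the maxima of the
kernels are, respectively,
\[M(t)=\Bigl(\frac{\sqrt3}{2\pi t^2}\Bigr)^d,\qquad
M(t)=\frac1{4\pi t\sqrt{1+\beta^2t^2/12}}.\]
It remains to apply Theorem \ref{eig} and \eqref{power}.
\end{proof}

In the first case the operator $\re(\BA-V)=-\Delta_v-\re V$ is a direct
integral over $x$. Its negative spectrum is either empty or essential, so it
yields no finite bound for a sum of eigenvalues once it is non-empty. In the
second case the real part gives only the bound by $\int V_+^{\gamma+1}$.
Theorem \ref{appl} shows in addition that, for $V_+\in L^3$, the sum of the
growth rates of all unstable modes is $O(|\beta|^{-1})$ as the shear increases.

By \eqref{lyap}, the corresponding bounds, with $\gamma=1$ and $|V|$ in place
of $V_+$, hold for the Lyapunov exponents when $V$ depends on time. By Theorem
\ref{equiv}, the estimate \eqref{mainest} with $C|V|^{1+q}$ in place of
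$\Phi_1(|V|)$ holds exactly for $q=2d$ in the first case, and exactly for
$1\le q\le2$ in the second.

\begin{thebibliography}{99}
\bibitem{AL} M. Aizenman, E.H. Lieb, \emph{On semi-classical bounds for
eigenvalues of Schr\"odinger operators}, Phys. Lett. A \textbf{66} (1978),
427--429.
\bibitem{Bir} M.Sh. Birman, \emph{On the spectrum of singular boundary-value
problems}, Mat. Sb. \textbf{55} (1961), 125--174.
\bibitem{BO} V. Bruneau, E.M. Ouhabaz, \emph{Lieb--Thirring estimates for
non-self-adjoint Schr\"odinger operators}, J. Math. Phys. \textbf{49} (2008),
093504.
\bibitem{Cou} T. Coulhon, \emph{Dimension \`a l'infini d'un semi-groupe
analytique}, Bull. Sci. Math. \textbf{114} (1990), 485--500.
\bibitem{CR} P. Cr\'epel, A. Raugi, \emph{Th\'eor\`eme central limite sur les
groupes nilpotents}, Ann. Inst. H. Poincar\'e B \textbf{14} (1978), 145--164.
\bibitem{Cw} M. Cwikel, \emph{Weak type estimates for singular values and the
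number of bound states of Schr\"odinger operators}, Ann. of Math. \textbf{106}
(1977), 93--100.
\bibitem{DHK} M. Demuth, M. Hansmann, G. Katriel, \emph{On the discrete
spectrum of non-selfadjoint operators}, J. Funct. Anal. \textbf{257} (2009),
2742--2759.
\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-parameter semigroups for linear
evolution equations}, Springer, 2000.
\bibitem{Fr} R.L. Frank, \emph{Cwikel's theorem and the CLR inequality},
J. Spectr. Theory \textbf{4} (2014), 1--21.
\bibitem{FLLS} R.L. Frank, A. Laptev, E.H. Lieb, R. Seiringer,
\emph{Lieb--Thirring inequalities for Schr\"odinger operators with
complex-valued potentials}, Lett. Math. Phys. \textbf{77} (2006), 309--316.
\bibitem{FLS} R.L. Frank, E.H. Lieb, R. Seiringer, \emph{Equivalence of Sobolev
inequalities and Lieb--Thirring inequalities}, arXiv:0909.5449.
\bibitem{GK} I.C. Gohberg, M.G. Krein, \emph{Introduction to the theory of
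linear nonselfadjoint operators}, Amer. Math. Soc., 1969.
\bibitem{Han} M. Hansmann, \emph{An eigenvalue estimate and its application to
non-selfadjoint Jacobi and Schr\"odinger operators}, Lett. Math. Phys.
\textbf{98} (2011), 79--95.
\bibitem{How} J.S. Howland, \emph{Stationary scattering theory for
time-dependent Hamiltonians}, Math. Ann. \textbf{207} (1974), 315--335.
\bibitem{HKRV} D. Hundertmark, P. Kunstmann, T. Ried, S. Vugalter,
\emph{Cwikel's bound reloaded}, Invent. Math. \textbf{231} (2023), 111--167.
\bibitem{LS} D. Levin, M. Solomyak, \emph{The Rozenblum--Lieb--Cwikel
inequality for Markov generators}, J. Anal. Math. \textbf{71} (1997), 173--193.
\bibitem{Lieb} E.H. Lieb, \emph{On characteristic exponents in turbulence},
Comm. Math. Phys. \textbf{92} (1984), 473--480.
\bibitem{LT} E.H. Lieb, W. Thirring, \emph{Inequalities for the moments of the
eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev
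inequalities}, Studies in Mathematical Physics, Princeton Univ. Press, 1976,
269--303.
\bibitem{Pav} B.S. Pavlov, \emph{On a non-selfadjoint Schr\"odinger operator
II}, Problems of Mathematical Physics \textbf{2}, Leningrad, 1967, 133--157.
\bibitem{RS97} G. Rozenblum, M. Solomyak, \emph{The Cwikel--Lieb--Rozenblum
estimate for generators of positive semigroups and semigroups dominated by
positive semigroups}, Algebra i Analiz \textbf{9} (1997), no. 6, 214--236.
\bibitem{RS10} G. Rozenblum, M. Solomyak, \emph{On the spectral estimates for
the Schr\"odinger type operators: the case of small local dimension},
arXiv:1005.2690.
\bibitem{Rue} D. Ruelle, \emph{Large volume limit of the distribution of
characteristic exponents in turbulence}, Comm. Math. Phys. \textbf{87} (1982),
287--302.
\bibitem{Rum} M. Rumin, \emph{Balanced distribution-energy inequalities and
related entropy bounds}, Duke Math. J. \textbf{160} (2011), 567--597.
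\bibitem{Sch} J. Schwinger, \emph{On the bound states of a given potential},
Proc. Nat. Acad. Sci. USA \textbf{47} (1961), 122--129.
\bibitem{VSC} N.Th. Varopoulos, L. Saloff-Coste, T. Coulhon, \emph{Analysis and
geometry on groups}, Cambridge Univ. Press, 1992.
\end{thebibliography}
\end{document}
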